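\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm, amssymb, thm-restate}
\usepackage{booktabs}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Nash and Whitney theorems for VDM]{Nash and Whitney Embedding Theorems with $2\sqrt n$ Eigenvector Fields of Connection Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Wu asked how many eigenvector fields of the connection Laplacian are needed for the truncated vector diffusion map to embed a closed $n$-dimensional manifold. For a fixed metric this number can be arbitrarily large. We show that for $n\geq3$, after an arbitrarily small conformal change of the metric, about $2\sqrt n$ fields suffice, and that they even give an embedding as close to isometric as we wish. Specifically, suppose $N(N+1)/2>2n$. For almost every conformal factor supported in a given open set, any $N$ eigenvector fields give an embedding, and this threshold is optimal on every manifold. If also $N\geq6$, every metric is a limit, in $C^\alpha$ for all $\alpha<1$, of conformal metrics whose rescaled vector diffusion maps, truncated to the first $N$ fields, converge in $C^1$ to an isometric embedding. The latter statement has no analogue for Laplace--Beltrami eigenfunctions. The proofs rest on the fact that oscillating conformal factors act on vector fields as arbitrary symmetric matrix potentials.
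\end{abstract}

\maketitle

\section{Introduction}

Many datasets recorded in a high dimensional space are governed by a few parameters. Manifold learning models such a dataset as a sample from a Riemannian manifold and looks for a small number of coordinates that represent it faithfully. Eigenmaps \cite{BN} and diffusion maps \cite{CL} take eigenfunctions of the Laplace--Beltrami operator as the coordinates. The vector diffusion map \cite{SW} takes inner products of eigenvector fields of the connection Laplacian.

Two classical theorems tell us what to hope for. By Whitney \cite{Wh}, a generic map from a closed $n$-manifold to $\RR^{2n+1}$ is an embedding. By Nash \cite{Na}, whose result was sharpened by Kuiper \cite{Ku}, the same space admits a $C^1$ isometric embedding of any metric. In both theorems the number of coordinates depends on $n$ alone.

The known spectral embeddings do not share this feature. B\'erard, Besson and Gallot \cite{BBG} obtained almost isometric embeddings from all the eigenfunctions. Jones, Maggioni and Schul \cite{JMS} found local charts made of $n$ eigenfunctions. Bates \cite{Ba} and Portegies \cite{Po} proved that the first $N$ eigenfunctions embed the manifold, with $N$ controlled by the dimension, Ricci curvature, injectivity radius and volume. In \cite{Po} the embedding is almost isometric, and $N$ also depends on the permitted error. The dependence on the geometry is real: the stretched tori in \cite{Ba} need at least $2^{1-n}\mathrm{Vol}/\mathrm{inj}^n$ eigenfunctions.

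Let $X_1,X_2,\dots$ be orthonormal eigenvector fields of the connection Laplacian of $(M,g)$, with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$. The \emph{truncated vector diffusion map} (tVDM) with diffusion time $t>0$ is
\begin{equation}\label{tVDM}
V^N_t[g]:M\to\Sym(N),\qquad x\mapsto\Big(e^{-(\lambda_i+\lambda_j)t/2}\langle X_i,X_j\rangle(x)\Big)_{i,j=1}^N,
\end{equation}
where $\Sym(N)\subset\RR^{N^2}$ is the Euclidean space of symmetric matrices. Lin and Wu \cite{LW} proved that \eqref{tVDM} is an embedding when $N$ is large enough, depending on $(M,g)$. Lin \cite{Li} constructed almost isometric embeddings from the heat kernel of the connection Laplacian, again with a number of coordinates that depends on the geometry and the error. The paper \cite{LW} closes with the problem of estimating the necessary number of eigenvector fields. As its authors point out, without such an estimate one does not know whether the method reduces the dimension at all.

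\subsection{Our contribution}
We determine this number when an arbitrarily small conformal change of the metric is allowed. Both classical theorems then hold for the tVDM. Set
\[
N_0(n)=\min\{N:\ N(N+1)/2>2n\}\leq\lceil2\sqrt n\,\rceil .
\]
Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\geq3$.

\begin{restatable}[Nash theorem for the tVDM]{thm}{nashthm}\label{thm:nash}
Let $t>0$ and $N\geq\max\{N_0(n),6\}$. Let $h$ be any smooth metric on $M$, for instance $h=g$. There are smooth functions $u_j$, with $u_j\to0$ in $C^\alpha(M)$ for every $\alpha<1$, and constants $c_j>0$ with the following property. The first $N$ eigenvalues of the connection Laplacian of $e^{2u_j}g$ are simple and, with suitable signs of the eigenvector fields, the maps
\[
c_j\,V^N_t[e^{2u_j}g]
\]
are smooth embeddings that converge in $C^1$ to an isometric embedding of $(M,h)$ into $\Sym(N)$.
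\end{restatable}

Here isometric means that the Euclidean metric pulls back to $h$. The number $N$ is independent of the topology, of the geometry and of the error. For example, $20$ eigenvector fields suffice in dimension $100$, although they span at most a fifth of each tangent space.

If only an embedding is wanted, the perturbation can be small in $C^\infty$, confined to a tiny ball, and chosen at random. For a nonempty open set $U\subset M$, let $\cU$ be the Fr\'echet space of smooth functions that vanish outside $U$. We define \emph{negligible} subsets of $\cU$ in Section \ref{sec:back}. They are meagre, and they have probability zero for random series with independent, absolutely continuous coefficients.

\begin{restatable}[Whitney theorem for the tVDM]{thm}{whitthm}\label{thm:whitney}
For all $u\in\cU$ outside a negligible set, the connection Laplacian of $e^{2u}g$ has simple spectrum, and the inner products of any $N\geq N_0(n)$ distinct members of its eigenbasis embed $M$ into $\Sym(N)$. In particular, $V^N_t[e^{2u}g]$ is a smooth embedding for all $N\geq N_0(n)$ and $t>0$.
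\end{restatable}

\begin{restatable}[Optimality]{prop}{optprop}\label{prop:opt}
If $N<N_0(n)$, there is a nonempty $C^\infty$-open set of metrics on $M$ for which $V^N_t$ is not injective.
\end{restatable}

Thus the generic number of eigenvector fields is exactly $N_0(n)$ on every such manifold. Section \ref{sec:ex} also shows that the perturbation cannot be omitted, that it cannot be made small in $C^1$ in Theorem \ref{thm:nash}, and that Theorem \ref{thm:nash} fails for diffusion maps with any number of eigenfunctions that depends only on $n$. We claim no curvature bound for the metrics in Theorem \ref{thm:nash} and no distortion bound in Theorem \ref{thm:whitney}.

The link between the two theorems is that a conformal factor with small amplitude and bounded, rapidly oscillating gradient adds an effective potential to the connection Laplacian. Effective potentials are familiar from homogenization \cite{BLP}. What matters here is that for $n\geq3$ \emph{every} symmetric matrix potential arises, up to an additive constant. Such potentials are flexible enough to put the eigenvector fields in general position, and to carry out on them the twisting construction of Nash \cite{Na}, whose iteration we follow.

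The study of generic eigenfunctions goes back to Uhlenbeck \cite{Uh}. Agrachev, Da Ponte, Lerario and Testa \cite{ADLT} recently showed that a single generic eigenfunction can be deformed freely by varying the metric. Generic simplicity for connection Laplacians is studied for line bundles over surfaces in \cite{JZ}, and under variations of the connection in \cite{BM}. Our setting requires control of several vector fields at once through one scalar function. The idea of showing that transversality fails only in infinite codimension was used for multiple Laplace eigenvalues by Greilhuber and Kepplinger \cite{GK}.

\subsection{Organization}
Section \ref{sec:back} fixes the notation and computes the effect of a conformal change. In Section \ref{sec:control} we show that the values and first derivatives of the eigenvector fields can generically be varied independently. Section \ref{sec:whitney} deduces Theorem \ref{thm:whitney}. In Section \ref{sec:nash} we construct the oscillating perturbations and prove Theorem \ref{thm:nash}. Section \ref{sec:ex} contains the examples, including the proof of Proposition \ref{prop:opt}.

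\section{Background Material and Notation}\label{sec:back}

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$L=\nabla^*\nabla$ & connection Laplacian of $g$, with nonnegative spectrum\\
$\Sym(TM)$ & bundle of symmetric endomorphisms of $TM$\\
$q$ & a \emph{potential}, that is, a smooth section of $\Sym(TM)$\\
$X\odot W$ & $X\otimes W+W\otimes X$\\
$Z_i$ & weighted eigenvector field $e^{-\lambda_it/2}X_i$\\
$Z(x):\RR^N\to T_xM$ & linear map with columns $Z_1(x),\dots,Z_N(x)$\\
$F=Z^TZ$ & the map \eqref{tVDM} for the operator under discussion\\
$F^*e$ & pull-back of the Euclidean metric of $\Sym(N)$\\
$f_\tau\wto f$ & bounded in $L^\infty$ and convergent as distributions\\
\bottomrule
\end{tabular}
\smallskip
\caption{Summary of symbols}
\end{table}

We use $g$ to identify vectors with covectors and $2$-tensors with endomorphisms. We use standard elliptic theory and the smooth dependence of isolated spectral projections on parameters \cite{Ka}. We also use Aronszajn's unique continuation theorem \cite{Ar} in the following form. If a second order linear elliptic system with smooth coefficients has real scalar principal symbol, then a solution on a connected open set that vanishes to infinite order at one point vanishes identically.

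\subsection{Conformal changes}
For $\sigma\in\Sym(TM)$ put
\[
Q(\sigma)=(\tr\sigma)I+(n-2)\sigma .
\]
The map $Q$ multiplies $I$ by $2n-2$ and traceless tensors by $n-2$. Since $n\geq3$, it is invertible.

Multiplication by $e^{-u}$ is a bundle isometry from $(TM,g)$ to $(TM,e^{2u}g)$. Let $L_u$ be the pull-back of the connection Laplacian of $e^{2u}g$ by this isometry. It is self-adjoint for $(X,W)_u=\int\langle X,W\rangle e^{nu}\,d\mathrm{vol}_g$. The tVDM of $e^{2u}g$ is given by \eqref{tVDM}, with the eigenvector fields of $L_u$ and the pointwise inner product of $g$.

\begin{lem}\label{lem:conf}
We have
\begin{equation}\label{eq:conf}
L_u=e^{-2u}\big(L+D(du)+Q(\nabla u\otimes\nabla u)\big),
\end{equation}
where $D(du)X$ is a fixed pointwise bilinear expression in $du$ and $\nabla X$.
\end{lem}

\begin{proof}
The pulled back Levi-Civita connection is $\nabla+\Gamma$, where $\Gamma_wX=du(X)w-\langle w,X\rangle\nabla u$ is skew in $X$. The quadratic form of $L_u$ is $\int|\nabla X+\Gamma X|^2e^{(n-2)u}\,d\mathrm{vol}_g$. In an orthonormal frame $e_a$ this gives
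\[
e^{2u}L_u=L-2\sum_a\Gamma_a\nabla_a-\sum_a(\nabla_a\Gamma)_a-\sum_a\Gamma_a^2-(n-2)(\nabla_{\nabla u}+\Gamma_{\nabla u}).
\]
Here $\Gamma_{\nabla u}=0$, and $\sum_a(\nabla_a\Gamma)_a=0$ because the Hessian of $u$ is symmetric. Finally, $\sum_a|\Gamma_aX|^2=|du|^2|X|^2+(n-2)\,du(X)^2$, so $-\sum_a\Gamma_a^2=Q(\nabla u\otimes\nabla u)$.
\end{proof}

Note that no second derivative of $u$ appears in \eqref{eq:conf}.

\subsection{Negligible sets}
From here to the end of Section \ref{sec:whitney} we treat two families of operators together.
\begin{itemize}
\item[(C)] $\cU$ is the space of smooth functions vanishing outside $U$, and $L_u$ is given by \eqref{eq:conf}.
\item[(P)] $U=M$, $\cU$ is the space of potentials, and $L_u=L+u$. In this case every factor $e^{\pm nu}$ is replaced by $1$.
\end{itemize}

Fix any linearly independent sequence $b_1,b_2,\dots$ with dense span in $\cU$, and let $\cU_J$ be the span of its first $J$ terms. A set is \emph{negligible} if it is covered by countably many closed sets, each of which, for some $J$, meets every translate of $\cU_J$ in a Lebesgue null set. A negligible set is meagre. By Fubini's theorem it is almost surely avoided by any convergent random series $\sum\xi_jb_j$ whose coefficients are independent and have densities.

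A map on an open subset of $\cU\times\RR^d$ is called smooth if its iterated directional derivatives exist and are jointly continuous in the point and the directions. We write $\partial$ for the derivative in the $\cU$ variable. A set $\cZ\subset\cU\times\RR^d$ has \emph{codimension at least $k$} if it is covered by countably many zero sets of smooth maps $f:O\to\RR^k$, with $O$ open and $\partial f$ surjective. Since $\cU$ is separable and metrizable, it suffices to check this near each point of $\cZ$. \emph{Infinite codimension} means codimension at least $k$ for every $k$.

\begin{lem}\label{lem:proj}
If $\cZ\subset\cU\times\RR^d$ has codimension at least $d+1$, then its projection to $\cU$ is negligible.
\end{lem}

\begin{proof}
Let $f:O\to\RR^{d+1}$ be as in the definition. Each zero of $f$ has a closed neighborhood $O_1\times O_2\subset O$, with $O_2$ compact, on which $\partial f|_{\cU_J}$ is surjective for some $J$. The zeros in this neighborhood have closed projection. In each slice $(u+\cU_J)\times\RR^d$ they lie in a submanifold of dimension $J-1$, whose projection to $u+\cU_J$ is null. Countably many such neighborhoods cover $\cZ$.
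\end{proof}

Let $K$ be a smooth map from an open subset of $\cU\times\RR^d$ to a Banach space. Call a zero of $K$ \emph{degenerate} if, at that point, the range $\cE$ of $\partial K$ is finite dimensional and $\partial^2K(v,v)\in\cE$ for all $v$ in some subspace of finite codimension in $\cU$.

\begin{lem}\label{lem:second}
The nondegenerate zeros of $K$ form a set of infinite codimension.
\end{lem}

\begin{proof}
Fix $k$. Near a zero where $\rank\partial K\geq k$, compose $K$ with $k$ suitable linear functionals. It remains to treat, for each $c<k$, the nondegenerate zeros where the rank equals $c$.

Let $p$ be one of them. Choose $v_1,\dots,v_c\in\cU$ and continuous functionals $\ell_1,\dots,\ell_c$ with $\ell_a(\partial K(v_b))=\delta_{ab}$ at $p$. Take any $v_0\in\ker\partial K(p)$ and any continuous functional $\ell_0$ that annihilates $\cE$. The function
\[
\det\big(\ell_a(\partial K(v_b))\big)_{a,b=0}^c
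\]
vanishes wherever the rank is $c$. Its derivative at $p$ is $\ell_0(\partial^2K(v_0,\cdot))$, since the row and the column with index $0$ vanish at $p$. Suppose these derivatives span a finite dimensional space. Then $\partial^2K(v,v)\in\cE$ for every $v\in\ker\partial K(p)$ in their common kernel, so $p$ is degenerate, a contradiction. Hence $k$ of the determinants have independent derivatives at $p$.
\end{proof}

\section{Local Control of Eigenvector Fields}\label{sec:control}

The aim of this section is the following statement. The diffusion time $t$ is fixed.

\begin{restatable}[Control of first jets]{thm}{jetthm}\label{thm:jets}
In both families \textup{(C)} and \textup{(P)}, the following holds for all $u$ outside a negligible set. The spectrum of $L_u$ is simple, and for any finite set of indices $i$ and any distinct points $x_1,\dots,x_r\in M$, the map
\begin{equation}\label{eq:jets}
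u\mapsto\big(Z_i(x_a),\nabla Z_i(x_a)\big)_{i,a}
\end{equation}
has surjective derivative at $u$.
\end{restatable}

The strategy is as follows. A failure of surjectivity gives a bilinear relation between the eigenvector fields and certain Green's fields. If the relation survives all perturbations in a subspace of finite codimension, then it survives perturbation by arbitrary potentials (Lemma \ref{lem:osc}). Potentials of high frequency detect every Taylor coefficient of the fields involved (Lemma \ref{lem:wkb}), and this forces the relation to be trivial (Proposition \ref{prop:core}).

We work in the following setting. Let $B$ be a coordinate ball with $\bar B\subset U$, and let $\cU_B$ consist of the elements of $\cU$ with compact support in $B$. Let $Y=(Y_1,\dots,Y_m)$ be a tuple of distributional vector fields that are smooth on a fixed neighborhood of $\bar B$. We assume that $Y$ depends smoothly on $p=(u,y)$ in an open subset of $\cU\times\RR^d$, both as a distribution and as a smooth section near $\bar B$, and that
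\begin{equation}\label{eq:system}
L_uY=\mu(p)Y+\Xi(p).
\end{equation}
Here $\mu(p)$ is a real $m\times m$ matrix depending smoothly on $p$. The source $\Xi(p)$ vanishes near $\bar B$ and does not change when an element of $\cU_B$ is added to $u$.

For computations at a given $p$ we write $L$ for $L_u$. In case (C) we replace $g$ by $e^{2u}g$, so that $u=0$. The operator $L-\mu$ on $m$-tuples is elliptic. Let $\Pi$ be the orthogonal projection onto its kernel and $R$ its generalized inverse. Thus $R$ is a pseudodifferential operator of order $-2$ and $R(L-\mu)=I-\Pi$. Since $R$ is compact from $L^s$ to $C^1$ for $n<s<\infty$,
\begin{equation}\label{eq:compact}
f_\tau\wto f\quad\text{implies}\quad Rf_\tau\to Rf\ \text{ in }C^1 .
\end{equation}
Let $\mathcal F$ be the finite dimensional space spanned by $\ker(L-\mu)$ and the tuples $R(\nu Y)$, where $\nu$ runs over the $m\times m$ matrices. Its elements are smooth near $\bar B$.

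Primes denote derivatives at $s=0$ along a line $u+sv$ with $v\in\cU_B$. From \eqref{eq:system},
\begin{align}
(L-\mu)Y'&=-L'Y+\mu'Y,\label{eq:first}\\
(L-\mu)Y''&=-L''Y-2L'Y'+\mu''Y+2\mu'Y'.\label{eq:secondvar}
\end{align}
In this section $\psi$ denotes a nonconstant linear function of the coordinates on $B$, and $\chi\in C_c^\infty(B)$.

\begin{lem}\label{lem:osc}
In case \textup{(C)}, let $H\subset\cU_B$ have finite codimension and let $q=\chi^2Q(\nabla\psi\otimes\nabla\psi)$. There are $v_\tau\in H$, tending to $0$ uniformly as $\tau\to\infty$, along which
\begin{itemize}
\item[(a)] $L'Y\wto0$, $\ Y'\to0$ in $C^1$, $\ L'Y'\to0$ uniformly, and $L''Y\wto qY$;
\item[(b)] $Y''+R(qY)$ tends to $0$ uniformly, modulo $\mathcal F$.
\end{itemize}
The potentials $q$ of this form span all potentials with compact support in $B$.
\end{lem}

\begin{proof}
After imposing finitely many linear conditions on $H$, we have $\mu'=0$ and $\Pi Y'=0$ for $v\in H$. Let $c$ be the codimension of $H$. For each $\tau$ there is a unit vector $(s_1,\dots,s_{c+1})$ such that
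\[
v_\tau=\chi\sum_{j=1}^{c+1}s_j\frac{\sin(j\tau\psi)}{j\tau}\in H .
\]
Then $v_\tau\to0$ uniformly and $dv_\tau\wto0$. The function $(\sum_js_j\cos j\tau\psi)^2$ equals $\frac12$ plus a combination, with bounded coefficients, of finitely many $\cos(l\tau\psi)$ with $l\geq1$. Hence $2Q(\nabla v_\tau\otimes\nabla v_\tau)\wto q$. By \eqref{eq:conf},
\[
L'=-2vL+D(dv),\qquad L''=4v^2L-4vD(dv)+2Q(\nabla v\otimes\nabla v).
\]
So $L'Y\wto0$ and $L''Y\wto qY$. By \eqref{eq:first} and \eqref{eq:compact}, $Y'=-RL'Y\to0$ in $C^1$. Since $LY'=\mu Y'-L'Y$ is bounded, $L'Y'\to0$ uniformly. Part (b) follows by applying $R$ to \eqref{eq:secondvar}.

By polarization, the functions $\chi^2$ span $C_c^\infty(B)$. The tensors $\nabla\psi\otimes\nabla\psi$ with $\psi=x^a+x^b$, $a\leq b$, form a frame of $\Sym(TM)$ over $B$. As $Q$ is invertible, the last assertion follows.
\end{proof}

\begin{lem}\label{lem:wkb}
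Let $S$ be a potential. There are differential operators $A_k$ on complex vector fields, with coefficients compactly supported in $B$, such that
\[
R\big(\chi e^{i\tau\psi}SY\big)\sim e^{i\tau\psi}\sum_{k\geq0}\tau^{-2-k}A_kY\qquad(\tau\to\infty)
\]
as an asymptotic expansion in $C^0$. Here $A_k$ acts on each entry of $Y$, and
\begin{equation}\label{eq:Ak}
A_k=|d\psi|^{-2k-2}\chi S\,(2i\nabla_{\nabla\psi})^k+\text{terms of order less than }k .
\end{equation}
\end{lem}

\begin{proof}
We have $e^{-i\tau\psi}Le^{i\tau\psi}=\tau^2|d\psi|^2-\tau\mathcal T+L$, where $\mathcal T=2i\nabla_{\nabla\psi}+i\operatorname{div}\nabla\psi$. Set $A_{-1}=0$ and
\[
|d\psi|^2A_0=\chi S,\qquad |d\psi|^2A_k=\mathcal TA_{k-1}-[L,A_{k-2}]\quad(k\geq1).
\]
Since $L$ has scalar principal symbol, commutation with $L$ raises the order by at most one. This gives \eqref{eq:Ak} by induction.

On $B$ we have $LY=\mu Y$, and $A_k$ commutes with $\mu$. So $(L-\mu)A_kY=[L,A_k]Y$. Therefore $L-\mu$ maps $e^{i\tau\psi}\sum_{k<l}\tau^{-2-k}A_kY$ to $\chi e^{i\tau\psi}SY+O(\tau^{-l})$. Now apply $R$, which is bounded on $C^0$. The projection $\Pi$ of the partial sum is $O(\tau^{-\infty})$, by integration by parts.
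\end{proof}

Now let $(X_i,W_i)$ be finitely many pairs of entries of $Y$. For $v\in\cU_B$ and $x,z\in\bar B$ define
\begin{align}
\beta_p(v)&=\sum_i\Big[(\partial L_u(v)X_i,W_i)_u+\tfrac n2\gamma_i(p)\,(vX_i,X_i)_u\Big],\label{eq:beta}\\
f_p(x,z)&=\sum_i\big[X_i(x)\otimes W_i(z)+W_i(x)\otimes X_i(z)\big].\nonumber
\end{align}
The $\gamma_i$ are arbitrary smooth functions of $p$. In case (P) the terms of \eqref{eq:beta} containing them are omitted.

\begin{prop}\label{prop:core}
The set $\cZ$ of all $p$ such that $\beta_p=0$ on $\cU_B$ and $f_p\not\equiv0$ has infinite codimension.
\end{prop}

\begin{proof}
Consider the smooth map
\[
K(p)=\sum_iX_i\odot W_i\in C^0(\bar B;\Sym(TM)).
\]

\emph{Step 1: $K$ vanishes on $\cZ$ outside a set of infinite codimension.} In case (P), $\beta_p(q)=\sum_i(qX_i,W_i)$, so $K=0$ on all of $\cZ$.

In case (C), the functions $p\mapsto\beta_p(v)$, $v\in\cU_B$, vanish on $\cZ$. The points of $\cZ$ at which their $\cU$-derivatives span an infinite dimensional space form a set of infinite codimension. At any other point of $\cZ$, these derivatives and those of the $\gamma_i$ all vanish on a subspace $H\subset\cU_B$ of finite codimension. Differentiating $\beta(v)$ in the direction $v\in H$ gives
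\begin{multline*}
0=\sum_i\Big[(L''X_i,W_i)+(L'X_i',W_i)+(L'X_i,W_i')+n(vL'X_i,W_i)\\
+\tfrac n2\gamma_i\big(2(vX_i',X_i)+n(v^2X_i,X_i)\big)\Big].
\end{multline*}
Along the sequence of Lemma \ref{lem:osc}, only the first term survives. Thus $\sum_i(qX_i,W_i)=0$ for all potentials $q$ with compact support in $B$, and $K(p)=0$.

By Lemma \ref{lem:second}, it remains to prove that $f_p\equiv0$ at every degenerate zero $p$ of $K$.

\emph{Step 2: reduction to potentials.} For a potential $q$ with compact support in $B$, put $\dot Y=R(qY)$ and
\[
\cA(q)=\sum_i\big(\dot X_i\odot W_i+X_i\odot\dot W_i\big)\in C^0(\bar B;\Sym(TM)).
\]
We claim that the linear map $\cA$ has finite rank. Let $\cE_1$ be the sum of the range of $\partial K(p)$ and the space obtained by replacing $\dot Y$ in this formula by elements of $\mathcal F$. It is finite dimensional, hence closed. In case (P), \eqref{eq:first} gives $\partial K(q)+\cA(q)\in\cE_1$, so $\cA(q)\in\cE_1$. In case (C),
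\[
K''=\sum_i\big(X_i''\odot W_i+2X_i'\odot W_i'+X_i\odot W_i''\big)\in\cE_1
\]
for all $v$ in a subspace of finite codimension. Lemma \ref{lem:osc} then gives $\cA(q)\in\cE_1$ for a spanning set of potentials $q$. This proves the claim.

\emph{Step 3: high frequency potentials.} Extend $\cA$ complex linearly. By Lemma \ref{lem:wkb},
\[
\cA(\chi e^{i\tau\psi}S)\sim e^{i\tau\psi}\sum_k\tau^{-2-k}\alpha_k,\qquad
\alpha_k=\sum_i\big(A_kX_i\odot W_i+A_kW_i\odot X_i\big).
\]
Suppose $\alpha_k$ is the first coefficient that is not identically zero. Then $\tau^{k+2}\cA(\chi e^{i\tau\psi}S)$ tends to zero weakly but not in norm, which is impossible in a finite dimensional space. So all $\alpha_k$ vanish, for every choice of $\chi$, $\psi$ and $S$.

Fix $z\in B$, take $\chi(z)=1$, and let $f=f_p(\cdot,z)$, a section of $TM\otimes T_zM$. Then $\alpha_k(z)=(A_kf)(z)+(A_kf)(z)^T$. Suppose that $f$ vanishes to finite order $k\geq0$ at $z$. Let $P\neq0$ be its leading Taylor polynomial, a matrix valued form of degree $k$ on $T_zM$. By \eqref{eq:Ak}, $(A_kf)(z)$ is a nonzero multiple of $S(z)P(w)$, where $w=\nabla\psi(z)$ is an arbitrary nonzero vector. Hence
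\[
SP(w)+P(w)^TS=0\quad\text{for every symmetric }S .
\]
Taking $S=I$ shows that $P(w)$ is skew. It then commutes with every symmetric matrix, so it is scalar, and so it is zero. This contradicts $P\neq0$.

Thus $f$ vanishes to infinite order at $z$, and so does $(f,Lf,\dots,L^{m-1}f)$. Since $LY=\mu Y$ on $B$, the Cayley--Hamilton theorem expresses $L^mf$ as a constant linear combination of these sections. By unique continuation, $f=0$ on $B$. As $z$ was arbitrary, $f_p\equiv0$.
\end{proof}

We can now prove the main statement of this section.

\jetthm*

\begin{proof}
\emph{Simplicity.} Fix $i$ and $m\geq2$. Let $\cZ$ be the set of $u$ for which $\lambda_i=\dots=\lambda_{i+m-1}$ has multiplicity exactly $m$. Near a point of $\cZ$, choose a smooth $(\cdot,\cdot)_u$-orthonormal frame $Y$ of the sum of the corresponding eigenspaces. It satisfies \eqref{eq:system} with $\Xi=0$. On $\cZ$ the matrix $\mu$ is scalar, so $\mu_{12}=0$ there, and \eqref{eq:first}, now valid for every $v\in\cU$, gives
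\[
\partial\mu_{12}(v)=(\partial L_u(v)Y_1,Y_2)_u .
\]
The part of $\cZ$ where $\partial\mu_{12}\neq0$ has codimension at least one. To the rest we apply Proposition \ref{prop:core} with the single pair $(Y_1,Y_2)$ and $\gamma_1=0$. Here $f_p\not\equiv0$, because $Y_1$ and $Y_2$ are linearly independent on $B$ by unique continuation. So $\cZ$ has codimension at least one, and it is negligible by Lemma \ref{lem:proj}.

\emph{Surjectivity.} Fix the indices and $r$. We work locally in the open set where the chosen eigenvalues are simple, so that $\lambda_i$ and $X_i$ are smooth in $u$. Let $T_i$ be linear functionals of the first jet of a vector field at $x_1,\dots,x_r$, and put $\gamma_i=T_i(X_i)$. Call $p=(u,(x_a),(T_i))$ \emph{critical} if the $T_i$ are not all zero and
\begin{equation}\label{eq:crit}
\sum_i\Big(T_i(X_i')-\frac t2\lambda_i'\gamma_i\Big)=0\quad\text{for all directions }v\in\cU .
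\end{equation}
Since $Z_i'=e^{-\lambda_it/2}(X_i'-\frac t2\lambda_i'X_i)$, a failure of surjectivity of \eqref{eq:jets} gives a critical point. By Lemma \ref{lem:proj}, it suffices to show that the critical points have infinite codimension. This is a local question, so we may use coordinates $y\in\RR^d$ for $((x_a),(T_i))$ and fix a ball $B$ that stays away from the $x_a$.

Regard $T_i$ as a distribution, and define $W_i$ by
\begin{equation}\label{eq:W}
(L_u-\lambda_i)W_i=e^{-nu}T_i-\gamma_iX_i,\qquad(W_i,X_i)_u=\frac t2\gamma_i .
\end{equation}
The right side of the first equation is orthogonal to $X_i$, so $W_i$ exists and is unique. By elliptic regularity, the tuple of all the $X_i$ and $W_i$ satisfies the assumptions made for \eqref{eq:system}. We have $(L_u-\lambda_i)X_i'=-L'X_i+\lambda_i'X_i$. The normalization of $X_i$ gives $(X_i',X_i)_u=-\frac n2(vX_i,X_i)_u$ in case (C), and $(X_i',X_i)=0$ in case (P). Pairing \eqref{eq:W} with $X_i'$ therefore shows that the left side of \eqref{eq:crit} equals $-\beta_p(v)$. So $\beta_p=0$ at critical points.

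By Proposition \ref{prop:core}, it remains to show that $f_p\equiv0$ forces all $T_i$ to vanish. On $B$, the $i$-th term of $f_p(\cdot,z)$ is annihilated by $(L_u-\lambda_i)^2$. The $\lambda_i$ are distinct, so each term vanishes separately. Choosing $z\in B$ with $X_i(z)\neq0$, we find that $W_i=cX_i$ on $B$ for a constant $c$. Then \eqref{eq:W} gives $\gamma_i=0$. By unique continuation on the connected set $M\setminus\{x_1,\dots,x_r\}$, the distribution $W_i-cX_i$ is supported at the $x_a$. Its image under $L_u-\lambda_i$ is thus either zero or of order at least two. This image is $e^{-nu}T_i$, which has order at most one. Hence $T_i=0$.
\end{proof}

\section{Manifold Embedding by Few Eigenvector Fields}\label{sec:whitney}

Theorem \ref{thm:jets} reduces the embedding problem to a dimension count for Gram matrices. The second part of the next lemma prepares for Section \ref{sec:nash}.

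\begin{lem}\label{lem:general}
Let $N\geq N_0(n)$, and form $Z$ and $F=Z^TZ$ from the eigenvector fields of $L_u$ with any $N$ distinct indices. In both families, $F$ is an embedding for all $u$ outside a negligible set. If also $N\geq6$, then outside a negligible set we have, at every $x\in M$,
\begin{align}
&k(k+1)/2\geq n+2,\quad\text{where }k=\rank Z(x),\label{eq:rank}\\
&Z\,dF(w)\,Z^T\neq0\quad\text{for all }0\neq w\in T_xM.\label{eq:free}
\end{align}
\end{lem}

\begin{proof}
Use local orthonormal frames to regard $Z(x)$ as an $n\times N$ matrix. Consider the three quantities
\[
Z(x);\qquad (Z(x),\nabla_wZ),\ \ |w|=1;\qquad(Z(x),Z(y)),\ \ x\neq y.
\]
Besides $u$, they depend on $n$, $2n-1$ and $2n$ parameters. Outside the exceptional set of Theorem \ref{thm:jets}, each has surjective derivative in $u$. By Lemma \ref{lem:proj}, each avoids any given submanifold whose codimension exceeds its number of parameters, except for a negligible set of $u$.

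The matrices of rank $k$ form a submanifold of codimension $c_k=(n-k)(N-k)$. In suitable orthonormal bases, such a matrix is $Z=\left(\begin{smallmatrix}Z_0&0\\0&0\end{smallmatrix}\right)$ with $Z_0$ invertible of size $k$. From this form we see that the linear map $\dot Z\mapsto Z^T\dot Z+\dot Z^TZ$ has rank
\[
m_k=k(k+1)/2+k(N-k).
\]
We also see that $Z\mapsto Z^TZ$ is a submersion from the matrices of rank $k$ onto the $m_k$-dimensional manifold of positive semidefinite matrices of rank $k$. So, in rank $k$, the condition $dF(w)=0$ defines a submanifold of codimension $c_k+m_k$, and $F(x)=F(y)$ defines one of codimension $2c_k+m_k$.

Let $r=\min\{n,N\}$. Since $m_{j+1}-m_j=N-j$, we have $m_r-m_k\leq(r-k)(N-k)\leq c_k$. Both codimensions are therefore at least $m_r$. If $N\leq n$, then $m_r=N(N+1)/2>2n$. If $N>n$, then $m_r\geq n(n+3)/2>2n$. Hence $F$ is an injective immersion outside a negligible set.

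Now let $N\geq6$. Outside a negligible set, only ranks $k$ with $c_k\leq n$ occur. By the block form, the failure of \eqref{eq:free} in rank $k$ defines a submanifold of codimension $c_k+k(k+1)/2$. It thus suffices to check that $c_k\leq n$ implies
\[
k(k+1)/2\geq n+2\qquad\text{and}\qquad c_k+k(k+1)/2\geq2n .
\]
This is clear if $k=N$. If $k=N-1$, then $k\geq5$, so
\[
k(k-1)+1\geq(k+1)(k+2)/2\geq2n+1 .
\]
Thus $k(k+1)/2\geq n+k$, and both inequalities follow because $c_k=n-k$.

Finally let $k\leq N-2$. Then $2(n-k)\leq c_k\leq n$, so $n\leq2k$. Also $k\geq3$, since otherwise $c_k\geq4(n-2)>n$. The second inequality follows from $k(k+1)/2\geq2k$. For $k\geq4$, the first follows from $k(k+1)/2\geq2k+2$. For $k=3$ we have $3(n-3)\leq c_k\leq n$, so $n\leq4$ and it holds again.
\end{proof}

\whitthm*

\begin{proof}
Apply Theorem \ref{thm:jets} and Lemma \ref{lem:general} to the family (C). There are countably many choices of indices. Changing or removing the weights $e^{-\lambda_it/2}$ composes $F$ with an invertible linear map, so the conclusion does not depend on $t$.
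\end{proof}

\section{Isometric Embedding by Oscillating Conformal Factors}\label{sec:nash}

In this section $L$ is again the connection Laplacian of the given metric $g$, and $L_u$ is \eqref{eq:conf}. Fix $N$ and $t$. Call a potential $q$ \emph{simple} if the $N$ lowest eigenvalues of $L+q$ are simple. In that case $Z_q$ and $F_q=Z_q^TZ_q$ are formed from the first $N$ eigenvector fields. Convergence statements are understood after a suitable choice of their signs.

We first show that every $F_q$ is a $C^1$ limit of rescaled tVDMs (Lemma \ref{lem:realize}). We then corrugate $F_q$ by changing $q$ (Lemma \ref{lem:corrugate}), which yields one stage of Nash's iteration (Proposition \ref{prop:stage}). Both steps use the following convergence result.

\begin{lem}\label{lem:conv}
Let $q$ be simple, and let
\[
P_\tau=\alpha_\tau(L+q+b_\tau\cdot\nabla+c_\tau)
\]
have smooth coefficients, where $b_\tau\wto0$, $c_\tau\wto0$, and the scalar functions $\alpha_\tau$ tend to $1$ uniformly. Suppose that $P_\tau$ is symmetric for the inner product $\int\langle G_\tau\cdot,\cdot\rangle\,d\mathrm{vol}_g$, where $G_\tau\to I$ uniformly. Then, for large $\tau$, the $N$ lowest eigenvalues of $P_\tau$ are simple. They converge to those of $L+q$, and the normalized eigenvector fields converge in $C^1$.
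\end{lem}

\begin{proof}
Let $(\lambda_i,X_i)$ and $(\lambda_i^\tau,X_i^\tau)$, $i\leq N+1$, be orthonormal eigenpairs of $L+q$ and of $P_\tau$. We have $\int\langle G_\tau P_\tau X_i,X_j\rangle\to\lambda_i\delta_{ij}$, so $\limsup\lambda_i^\tau\leq\lambda_i$ by the min-max principle. Pair the equation
\begin{equation}\label{eq:eig}
(L+q+b_\tau\cdot\nabla+c_\tau)X_i^\tau=\alpha_\tau^{-1}\lambda_i^\tau X_i^\tau
\end{equation}
with $X_i^\tau$. This bounds $\lambda_i^\tau$ from below and $X_i^\tau$ in $H^1$. Since $|LX_i^\tau|\leq C(|X_i^\tau|+|\nabla X_i^\tau|)$, the $L^s$ estimates and the Sobolev inequality then bound $X_i^\tau$ in $W^{2,s}$ for all $s<\infty$.

Every sequence $\tau\to\infty$ thus has a subsequence along which $\lambda_i^\tau$ converges and $X_i^\tau$ converges in $C^1$. We may pass to the limit in \eqref{eq:eig}. The limits are orthonormal eigenvector fields of $L+q$ with nondecreasing eigenvalues, the $i$-th of which is at most $\lambda_i$. Hence it equals $\lambda_i$. For $i\leq N$ the limit field is $\pm X_i$, by simplicity.
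\end{proof}

The next lemma is due to Nash \cite{Na}. We recall its short proof.

\begin{lem}\label{lem:primitive}
Given an open cover of $M$, every smooth positive definite symmetric $2$-tensor $\sigma$ is a finite sum $\sum_la_l^2\,d\psi_l\otimes d\psi_l$. Here each $a_l$ is smooth and supported in a member of the cover, $\psi_l$ is smooth near the support of $a_l$ with $d\psi_l\neq0$, and at most $C(n)$ of the $a_l$ are nonzero at any point.
\end{lem}

\begin{proof}
At a point $x$, choose $n(n+1)/2$ covectors whose squares form a basis of the symmetric tensors. After a linear transformation, the sum of the squares is $\sigma(x)$. Extend the covectors to differentials of linear coordinate functions. Near $x$, the tensor $\sigma$ has smooth positive coefficients in the resulting frame. Patch these decompositions with a partition of unity $\sum\chi_j^2=1$ subordinate to a finite refinement of multiplicity at most $n+1$.
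\end{proof}

\begin{lem}\label{lem:realize}
Let $q$ be simple. There are a constant $\Lambda$ and smooth functions $u_\tau$, with $u_\tau\to0$ uniformly and $du_\tau$ bounded, such that the $N$ lowest eigenvalues of $L_{u_\tau}$ are simple for large $\tau$ and
\[
e^{\Lambda t}\,V^N_t[e^{2u_\tau}g]\to F_q\quad\text{in }C^1 .
\]
\end{lem}

\begin{proof}
Choose $\Lambda$ so large that $\sigma=Q^{-1}(q+\Lambda I)$ is positive definite. Decompose $\sigma$ by Lemma \ref{lem:primitive}, with $l=1,2,\dots$, and set
\[
u_\tau=\sqrt2\sum_la_l\,\tau^{-l}\sin(\tau^l\psi_l).
\]
Then $du_\tau=\sqrt2\sum_la_l\cos(\tau^l\psi_l)\,d\psi_l+O(\tau^{-1})\wto0$. In $du_\tau\otimes du_\tau$, the mixed terms tend to zero weakly, by one integration by parts in the faster phase. The diagonal terms give $du_\tau\otimes du_\tau\wto\sigma$. Hence $Q(\nabla u_\tau\otimes\nabla u_\tau)\wto q+\Lambda I$.

By \eqref{eq:conf}, Lemma \ref{lem:conv} applies to $P_\tau=L_{u_\tau}$, with $G_\tau=e^{nu_\tau}I$ and the potential $q+\Lambda I$. It remains to note that $F_{q+\Lambda I}=e^{-\Lambda t}F_q$.
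\end{proof}

\begin{lem}\label{lem:corrugate}
Let $q$ be simple, and write $Z=Z_q$ and $F=F_q$. Let $S_\tau$ be potentials with $|\nabla^jS_\tau|\leq C\tau^{j-1}$ for $j=0,1,2$. For large $\tau$ there are simple potentials $q_\tau$ such that, uniformly on $M$,
\begin{equation}\label{eq:corr}
Z_{q_\tau}=Z+o(1),\qquad dF_{q_\tau}=dF+2Z^T(\nabla S_\tau)Z+o(1).
\end{equation}
\end{lem}

\begin{proof}
Write $S=S_\tau$, $\Theta=I+S$ and $\Omega=\nabla^*\nabla S$. Define the symmetric endomorphism
\[
q_\tau=q-\Omega+\tfrac12(\Omega S+S\Omega).
\]
Since $L(\Theta X)=\Theta LX-2\sum_a(\nabla_aS)\nabla_aX+\Omega X$, we obtain
\[
\Theta^{-1}(L+q_\tau)\Theta=L+q-2\sum_a\Theta^{-1}(\nabla_aS)\nabla_a+\tfrac12[S,\Omega]+O(\tau^{-1}),
\]
where the error is of order zero. The coefficient $\nabla S$ is bounded and $S\to0$ uniformly, so $\Theta^{-1}\nabla S\wto0$. Likewise $[S,\Omega]=-\sum_a\nabla_a[S,\nabla_aS]$ is bounded and $[S,\nabla S]\to0$ uniformly, so $[S,\Omega]\wto0$.

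Lemma \ref{lem:conv} now applies with $G_\tau=\Theta^2$. It shows that $q_\tau$ is simple and that $Z_{q_\tau}=\Theta\hat Z_\tau$ with $\hat Z_\tau\to Z$ in $C^1$. Differentiating $F_{q_\tau}=\hat Z_\tau^T\Theta^2\hat Z_\tau$ gives \eqref{eq:corr}.
\end{proof}

So we can corrugate $F$, but only in the directions $Z^TSZ$, and the space of these directions jumps with the rank of $Z$. Conditions \eqref{eq:rank} and \eqref{eq:free} deal with this. Call $q$ \emph{admissible} if it is simple, $F_q$ is an embedding, and these two conditions hold at every point. Since
\begin{equation}\label{eq:trace}
\langle Z^TSZ,dF(w)\rangle=\tr\big(S\,Z\,dF(w)\,Z^T\big),
\end{equation}
condition \eqref{eq:free} says that no $dF(w)$ with $w\neq0$ is orthogonal to all the available directions.

\begin{prop}\label{prop:stage}
Let $q$ be admissible, let $\sigma$ be a smooth positive definite symmetric $2$-tensor, and let $\delta>0$. There is an admissible potential $\tilde q$ such that, in the uniform norm,
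\[
\|F_{\tilde q}-F_q\|<\delta,\quad\|F_{\tilde q}^*e-F_q^*e-\sigma\|<\delta,\quad\|dF_{\tilde q}-dF_q\|\leq C(n)\|\sigma\|^{1/2}+\delta .
\]
\end{prop}

\begin{proof}
Let $x\in M$ and $k=\rank Z_q(x)$. On a small closed ball $\bar B$ around $x$, the $k$ largest eigenvalues of $Z_qZ_q^T$ are positive and strictly larger than the others. Let $E_B$ be the sum of their eigenspaces, and let $\cS_B$ be the bundle of symmetric endomorphisms with range in $E_B$. By \eqref{eq:rank}, $\cS_B$ has rank at least $n+2$. These bundles stay fixed for the rest of the proof.

Say that a pair $(Z,F)$ is \emph{good on $B$} if at every point of $\bar B$
\begin{itemize}
\item[(i)] the map $S\mapsto Z^TSZ$ is injective on $\cS_B$, and
\item[(ii)] no $dF(w)$ with $w\neq0$ is orthogonal to $Z^T\cS_BZ$.
\end{itemize}
For $(Z_q,F_q)$ both conditions hold at $x$, by \eqref{eq:free} and \eqref{eq:trace}, because $E_B$ is the range of $Z_q$ there. They hold on $\bar B$ after we shrink $B$. Cover $M$ by finitely many such open balls, and order them so that $k$ is nondecreasing. Then
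\begin{equation}\label{eq:nested}
\cS_B\subset\cS_{B'}\ \text{ on }\bar B\cap\bar B'\quad\text{whenever $B$ precedes $B'$.}
\end{equation}

Decompose $\sigma$ by Lemma \ref{lem:primitive}, and order the terms according to the balls that contain their supports. We add the terms one at a time. Let $a^2d\psi\otimes d\psi$ be the next term, supported in $B$. Assume that the current potential is admissible, and that its pair $(Z,F)$ is good on $B$ and on all later balls.

By (ii), the map $S\mapsto\langle Z^TSZ,dF\rangle$ from $\cS_B$ to $T^*M$ is surjective. Its kernel is a vector bundle of rank at least two over $\bar B$, hence trivial. By (i), this kernel has sections $S_1,S_2$ for which $\nu_j=2Z^TS_jZ$ are orthonormal. By construction, the $\nu_j$ are normal to $F$. Apply Lemma \ref{lem:corrugate} with
\[
S_\tau=\tau^{-1}a\,(S_1\sin\tau\psi-S_2\cos\tau\psi).
\]
Write $\nu(\theta)=\nu_1\cos\theta+\nu_2\sin\theta$ and $\Phi_\theta=dF+a\,d\psi\otimes\nu(\theta)$. The new pair satisfies
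\begin{equation}\label{eq:twist}
Z_\tau=Z+o(1),\qquad F_\tau=F+o(1),\qquad dF_\tau=\Phi_{\tau\psi}+o(1).
\end{equation}
In particular $F_\tau^*e=F^*e+a^2d\psi\otimes d\psi+o(1)$.

We check that the inductive assumptions persist for large $\tau$. Let $\pi$ be the normal projection from a tubular neighborhood of $F(M)$ to $M$. Its differential annihilates $\nu(\theta)$ along $F(M)$, so \eqref{eq:twist} gives $\pi\circ F_\tau\to\mathrm{id}$ in $C^1$. Thus $\pi\circ F_\tau$ is a diffeomorphism and $F_\tau$ is an embedding. Conditions \eqref{eq:rank} and (i) persist because $Z_\tau\to Z$ uniformly.

For \eqref{eq:free} and (ii), let $\cS$ be either $\Sym(TM)$ or $\cS_{B'}$, where $B'$ is $B$ or a later ball. Suppose that $\Phi_\theta(w)$ is orthogonal to $Z^T\cS Z$. Where $a\neq0$, this space contains $\nu(\theta)$, by \eqref{eq:nested}. So $a\,d\psi(w)=0$ in every case. Then $\Phi_\theta(w)=dF(w)$, and $w=0$ by the inductive assumption. The base point and $\theta$ range over a compact set, so this property survives the errors in \eqref{eq:twist}.

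This completes the induction. Taking $\tau$ large at each of the finitely many steps gives the first two estimates. The total change of $dF$ is pointwise at most $\sum_l|a_l||d\psi_l|+\delta$. Each summand is at most $\|\sigma\|^{1/2}$, and at most $C(n)$ of them are nonzero at a point.
\end{proof}

With these preparations we prove the main theorem.

\nashthm*

\begin{proof}
By Theorem \ref{thm:jets} and Lemma \ref{lem:general} for the family (P), there is an admissible potential $q_0$. Multiplying $h$ by a constant only changes the $c_j$, so we may assume that $h-F_{q_0}^*e$ is positive definite.

Suppose that $q_j$ is admissible and that $\sigma_j=h-F_j^*e$ is positive definite, where $F_j=F_{q_j}$. Put
\[
\rho_j=\min\big\{|F_j(x)-F_j(y)|:\ d_g(x,y)\geq2^{-j}\operatorname{diam}M\big\}>0 .
\]
Apply Proposition \ref{prop:stage} with $\sigma=\sigma_j/2$ to obtain $q_{j+1}$. Choose $\delta=\delta_j$ so small that
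\[
0<\sigma_{j+1}\leq\tfrac23\sigma_j\qquad\text{and}\qquad\delta_j\leq2^{-j-3}\min\{1,\rho_0,\dots,\rho_j\}.
\]
Then $\sum_j\|F_{j+1}-F_j\|_{C^1}<\infty$. The limit $F$ is of class $C^1$, and $F^*e=h$. Since $\|F-F_j\|\leq\rho_j/4$, the map $F$ separates points at distance at least $2^{-j}\operatorname{diam}M$, for every $j$. So $F$ is an isometric embedding.

Finally apply Lemma \ref{lem:realize} to each $q_j$, $j\geq2$. By interpolation, the functions $u_\tau$ of that lemma tend to zero in $C^\alpha$ for every $\alpha<1$. We can therefore choose $u_j$ and $c_j$ such that $\|u_j\|_{C^{1-1/j}}\leq1/j$, the first $N$ eigenvalues are simple, and
\[
\big\|c_jV^N_t[e^{2u_j}g]-F_j\big\|_{C^1}\leq1/j .
\]
Since embeddings form a $C^1$-open set, we can also arrange that $c_jV^N_t[e^{2u_j}g]$ is an embedding.
\end{proof}

\section{Examples}\label{sec:ex}

The first example shows that below the threshold $N_0(n)$, self-intersections can be stable.

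\optprop*

\begin{proof}
We have $\dim\Sym(N)\leq2n$, which implies $N\leq n$. By Theorem \ref{thm:jets} for the family (P), there are a simple potential $q$ and a point $x_0$ at which $Z_0=Z_q(x_0)$ has rank $N$. Then $S\mapsto2Z_0^TSZ_0$ maps onto $\Sym(N)$. Use coordinates centered at $x_0$ and an orthonormal frame.

Choose a smooth map $\Psi:\RR^n\to\Sym(N)$ that agrees with the linear map $dF_q(x_0)$ outside a compact set and has a transverse double point. This means that $\Psi(y_1)=\Psi(y_2)$ for some $y_1\neq y_2$ at which the images of $d\Psi$ together span $\Sym(N)$. Such a map exists because $\dim\Sym(N)\leq2n$. Write $\Psi-dF_q(x_0)=2Z_0^TSZ_0$ with $S$ smooth, symmetric and compactly supported. Apply Lemma \ref{lem:corrugate} with $S_\tau(x)=\tau^{-1}S(\tau x)$. By \eqref{eq:corr},
\[
\tau\big(F_{q_\tau}(y/\tau)-F_{q_\tau}(0)\big)\to\Psi(y)-\Psi(0)\quad\text{in }C^1_{\mathrm{loc}}(\RR^n).
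\]
Transverse double points are stable under $C^1$-small perturbations, so $F_{q_\tau}$ has one for large $\tau$. By Lemma \ref{lem:realize}, so does the tVDM of some metric conformal to $g$ whose first $N$ eigenvalues are simple. The same is then true for all $C^\infty$-nearby metrics.
\end{proof}

The second example is $M=\RR P^n$ with $n=2^s\geq8$. This manifold has no smooth embedding into $\RR^{2n-1}$ \cite[\S11]{MS}. Also $N(N+1)/2\neq2n$, because $N(N+1)$ has an odd factor greater than one when $N\geq2$. So no metric on $M$ is embedded by fewer than $N_0(n)$ fields. Since $N_0(n)\geq6$ here, the number in Theorem \ref{thm:nash} cannot be lowered.

The third example is the flat torus $(\RR/\ell\mathbb Z)\times(\RR/\mathbb Z)^{n-1}$ with $\ell>N$. Its first $N$ eigenvector fields have eigenvalues below $4\pi^2$ and depend only on the coordinate $x^1$. So $V^N_t[g]$ is not an embedding, and the perturbation in our theorems is necessary.

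The same torus separates vector diffusion maps from diffusion maps. Let $g_j\to g$ uniformly, and let $\phi^j_1,\dots,\phi^j_N$ be the first nonconstant normalized Laplace--Beltrami eigenfunctions of $g_j$. The Dirichlet form involves no derivative of the metric, so the eigenvalues converge by the min-max principle. Along a subsequence, the $\phi^j_i$ converge weakly in $H^1$ to eigenfunctions of $g$, and strongly because the energies converge. The limits are nonconstant and depend only on $x^1$. Hence
\[
\int|\partial_{x^2}\phi_i^j|^2\Big/\int|\partial_{x^1}\phi_i^j|^2\to0\qquad(1\leq i\leq N).
\]
Whatever weights are put on these eigenfunctions, the metrics they induce cannot converge uniformly to $g$.

The last example concerns the H\"older exponent. Suppose that the first $N$ eigenvalues of $g$ are simple and that $u_j\to0$ in $C^1$. Then $V^N_t[e^{2u_j}g]\to V^N_t[g]$ in $C^1$, by \eqref{eq:conf} and Lemma \ref{lem:conv}. If $V^N_t[g]$ is an embedding but not a homothety, no rescaling of these maps converges to an isometric embedding of $(M,g)$. Such metrics exist on every $M$: take a late term of the sequence in Theorem \ref{thm:nash}, with $h$ not a constant multiple of the initial metric. So $C^\alpha$ cannot be replaced by $C^1$.

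Some questions remain open. On surfaces the map $Q$ produces only scalar potentials, and the argument above does not apply. For $3\leq n\leq7$, we do not know whether $N_0(n)$ fields can replace the six required in Theorem \ref{thm:nash}. Finally, the construction gives no useful estimate on how fast the conformal factor must oscillate. Such an estimate would determine how many sample points are needed to carry it out on data.

\end{document}
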